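\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\LQ}{\Lambda_{\rm QCD}}
\newcommand{\MS}{\overline{\rm MS}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\Res}{\mathop{\rm Res}}

\begin{document}

\title{\bf Static QCD Potential at Large Orders:\\
\Large General beta function and complex renormalization scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the perturbative static QCD potential truncated at order $N$, when $N$
and the logarithm of the renormalization scale $\mu$ grow together. The main
assumption is the usual one on the location of the Borel singularities.
There are three results.
(I) For a beta function of any loop order, a factorially divergent series
truncated in this way converges to a renormalization-group-invariant Borel
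integral with an upper cutoff. We give an error bound uniform in the
external scale and the domain of convergence for complex $\mu$.
(II) The ``Coulomb''+linear decomposition, previously derived for estimates of
the series up to NNLL, holds for the full series. The linear coefficient is
the value of the invariant Borel transform at one point, and we obtain the
criterion for convergence of its N$^k$LL approximations.
(III) For real $\mu$, the accuracy of a truncated series is limited by the
${\cal O}(\LQ^3r^2)$ renormalon. A complex $\mu$ passes this limit.
With no subtraction, the real part of the truncated series reproduces the
principal-value potential up to a constant and
${\cal O}(\LQ^\kappa r^{\kappa-1})$, for any $\kappa<3e/2=4.077\ldots$.
At short distances this error is smaller than the ${\cal O}(\LQ^4r^3)$
gluon-condensate term. The exponent $3e/2$ is optimal for this prescription.
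\end{abstract}

\section{Introduction}
\label{s1}

The subject of this paper is the behavior of the static QCD potential
$V_{\rm QCD}(r)$ at large orders of perturbation theory.

The series for $V_{\rm QCD}(r)$ is known through three loops \cite{3loop}.
Its higher orders are believed to be governed by infrared (IR) renormalons
\cite{AL,Beneke}. The first is an $r$-independent constant of order $\LQ$,
which cancels against the quark pole masses \cite{cancel}. The next is of order
$\LQ^3r^2$ and is usually taken as the limit of accuracy of a truncated series.
In the operator-product expansion (OPE), the leading non-perturbative term at
very short distances is of order $\LQ^4r^3$ \cite{BPSV}.

Sumino \cite{S03,S05} examined the potential $V_N(r)$ truncated at
${\cal O}(\alpha_S(\mu)^N)$, with the scale fixed by
\begin{equation}
N=\frac{6\pi}{\beta_0\alpha_S(\mu)}\,\xi .
\label{xi}
\end{equation}
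He found that for $2/3<\xi<1$ and $N\to\infty$ it separates into a constant, a
$\xi$-independent ``Coulomb''+linear potential, and a remainder of order
$r^{3\xi-1}$. The higher-order terms were estimated by the large-$\beta_0$
approximation or by the renormalization group (RG), up to
next-to-next-to-leading logarithmic order (NNLL). Convergence of the
``Coulomb''+linear potential with increasing logarithmic order was left open.
The construction was later used to determine $\alpha_S$ \cite{TKKS}, and it
led to general methods of renormalon subtraction \cite{Takaura,HST}.

In those estimates the momentum-space potential has no renormalons.
The true series need not share this property.
Sumino and Takaura \cite{ST} found that a suppressed ${\cal O}(\LQ^3)$
renormalon is expected in momentum space. In that case the integrals over the
momentum-space coupling used in \cite{S05} are not directly defined at all orders.

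Order-dependent scales have also been studied for general observables
\cite{Stevenson,CB,BZ,VV}. For one-loop running, Van Acoleyen and Verschelde
\cite{VV} showed that the truncated series tends to the Borel integral with a
cutoff, provided the cutoff lies below the first IR renormalon. They posed the
case $\beta_1,\beta_2,\ldots\neq0$ as an open problem. Ayala, Lobregat and Pineda
\cite{ALP1,ALP2} carried the result over to QCD by re-expanding in a coupling
defined through the one-loop formula, or by modifying the relation between $N$
and $\mu$. In all these works the scale is real, and the power accuracy of
the truncated sum does not exceed that set by the first IR renormalon.

We go beyond these results in the following respects:
\begin{itemize}
\item
We determine the limit (\ref{xi}) for a general beta function and a factorially
divergent series, with ultrasoft logarithms allowed. This solves the problem
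posed in \cite{VV}.
\item
We derive the ``Coulomb''+linear decomposition without estimating the
higher-order terms and without assuming that renormalons are absent in
momentum space.
\item
We let $\xi$ be complex. If the first IR renormalon is of order $(\Lambda/Q)^d$,
the attainable exponent in the error of the truncated series rises from $d$ to
any number below $ed/2$.
\end{itemize}
The results are statements about series whose Borel transforms have the
analyticity specified below. That QCD has this analyticity is a standard
assumption, which we do not prove. We do not update the fits to lattice data
made in \cite{S05}; see \cite{TKKS,Leino} for later analyses of that kind.

The paper is arranged as follows. Sec.~\ref{s2} fixes notation and reviews the
RG-invariant Borel transform. In Sec.~\ref{s3} we state the large-order limit
(Secs.~\ref{s3.1} and \ref{s3.2}) and then derive it
(Secs.~\ref{s3.3}--\ref{s3.6}). Sec.~\ref{s4} treats the ``Coulomb''+linear
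potential and Sec.~\ref{s5} the complex scale. We conclude in Sec.~\ref{s6}.
Two properties of the Borel transform are proved in Apps.~\ref{appA} and
\ref{appB}.

\section{Perturbative Series and Borel Transforms}
\label{s2}

\subsection{Definitions and conventions}
\label{s2.1}

We write
\begin{equation}
a=\frac1z=\frac{\beta_0\alpha_S}{2\pi},\qquad b=\frac{\beta_1}{2\beta_0^2},\qquad
\frac{dz}{d\log\mu}=\phi(a)\equiv
\sum_{n\ge0}\frac{\beta_n}{\beta_0}\Bigl(\frac{a}{2\beta_0}\Bigr)^n=1+ba+\cdots ,
\end{equation}
with $\beta_0=11-\frac23n_l$. Integration gives
\begin{equation}
\log\frac{\mu}{\Lambda}=T(z)\equiv z-b\log(2z)+h(a),\qquad
h(a)=-\int_0^a\frac{da'}{a'^2}\Bigl[\frac1{\phi(a')}-1+ba'\Bigr],
\label{T}
\end{equation}
where $\Lambda\equiv\Lambda_{\MS}$. We assume that $\phi$ has a non-zero radius
of convergence, as it does at any finite loop order. We also assume $b>0$
($n_l\le8$), or else one-loop running, $\phi=1$.

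Consider an RG-invariant series depending on one scale $Q$,
\begin{equation}
X=\sum_{n\ge1}c_n\,a(Q)^{n+\nu}=\sum_{n\ge1}c_n(L)\,a(\mu)^{n+\nu},\qquad
L=\log\frac{\mu}{Q},\qquad \ell=\log\frac{Q}{\Lambda}.
\label{X}
\end{equation}
The exponent $\nu$, with $\re\nu>-1$, is needed only in Sec.~\ref{s3.6} and may
be set to zero on a first reading. The polynomials $c_n(L)$ are the coefficients
of $e^{L\Theta}\sum_nc_na^{n+\nu}$, where
\begin{equation}
\Theta=-\frac{d}{dT}=a^2\phi(a)\frac{d}{da}.
\end{equation}
We denote by $[X]_N$ the second sum in eq.~(\ref{X}) restricted to $n\le N$.
Its value for complex $z_\mu=1/a(\mu)$ is obtained by setting $L=T(z_\mu)-\ell$.

The ordinary Borel transform is
\begin{equation}
B(y)=\sum_{n\ge1}c_n\frac{y^{n-1}}{(n-1)!}.
\end{equation}
A singularity at $y=d$ corresponds to the power $(\Lambda/Q)^d$; the customary
Borel variable is $u=y/2$.

The potential is given, order by order in $\alpha_S(\mu)$, by
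\begin{equation}
V_{\rm QCD}(r)=-\frac{2C_F}{\pi}\int_0^\infty dq\,\frac{\sin qr}{qr}\,\alpha_V(q),
\qquad
\alpha_V(q)=\alpha_S(q)\sum_{n\ge0}a_n\Bigl(\frac{\alpha_S(q)}{4\pi}\Bigr)^n ,
\label{V}
\end{equation}
with $a_0=1$. For this quantity we take $Q=1/r$ and write $\rho=\Lambda r=e^{-\ell}$.
Except where ultrasoft logarithms are mentioned, the IR divergences are
understood to be subtracted so that the $a_n$ are real numbers.

Throughout, $K$, $A$, $p$ and $\gamma$ denote positive constants independent of
$N$ and $\ell$. The value of $K$ may change from line to line.

\subsection{RG-invariant Borel transform}
\label{s2.2}

We use the Borel transform conjugate to $\log Q$, due to Grunberg \cite{Grunberg}
and, in a special scheme, to Brown, Yaffe and Zhai \cite{BYZ}. The properties we
need are derived here for completeness.

For a convergent series and $x>0$, define
\begin{equation}
\hat X(x)=\frac1{2\pi i}\int_H dz\,T'(z)\,e^{xT(z)}X ,
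\label{Hankel}
\end{equation}
where $H$ is a Hankel contour around the negative axis lying at large $|z|$.
Integrate by parts, expand $e^{xh(a)}=\sum_{j\ge0}e_j(x)a^j$, and use
$\frac1{2\pi i}\int_Hdz\,e^{xz}z^{-s}=x^{s-1}/\Gamma(s)$. This gives
\begin{equation}
\hat X(x)=x^\nu\Bigl(\frac x2\Bigr)^{bx}g(x),\qquad
g(x)=\sum_{n\ge1}\sum_{j\ge0}
\frac{(n+\nu)\,c_n\,e_j(x)\,x^{n+j-1}}{\Gamma(n+j+1+\nu+bx)} .
\label{g}
\end{equation}
For a divergent series we take eq.~(\ref{g}) as the definition. For one-loop
running and $\nu=0$, $\hat X=B$. There are four relevant properties.

\medskip\noindent
(a) If $B$ is analytic in an open set $\Omega$ that is star-shaped about the
origin, so is $g$. See App.~\ref{appA}.

\medskip\noindent
(b) $g$ is unchanged by a convergent redefinition $z\to z+{\cal O}(1/z)$.
In particular we may use the coupling $1/Z$ defined by
\begin{equation}
Z-b\log(2Z)=T(z),\qquad Z=z+\eta(a).
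\label{Z}
\end{equation}
The function $\eta$ solves $\eta-b\log(1+a\eta)=h(a)$, so it is analytic at $a=0$
and $\eta(0)=0$. In this scheme, called the $C$ scheme \cite{BYZ,BJM}, $h=0$.

\medskip\noindent
(c) The operation $X\to\Theta X$ multiplies $g$ by $x$.

\medskip
For convergent series, (b) and (c) follow from eq.~(\ref{Hankel}) by a change of
variable and an integration by parts, respectively. They extend to all series
because each Taylor coefficient of $g$ involves only finitely many $c_n$.

\medskip\noindent
(d) The coefficients of $X=\sum_n\tilde c_n(L)Z_\mu^{-n-\nu}$ are
\begin{equation}
\tilde c_n(L)=\Res_{x=0}\;g(x)\,e^{xL}\,\Gamma(n+\nu+bx)\,x^{-n}.
\label{inv}
\end{equation}
By (c) it is enough to check this at $L=0$. Insert
$g=\sum_m(m+\nu)\tilde c_mx^{m-1}/\Gamma(m+1+\nu+bx)$. Terms with $m>n$ have no
pole, and $m=n$ gives $\tilde c_n$. For $m<n$ the ratio of Gamma functions is a
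polynomial of degree $n-m-1$. The residue selects its coefficient of $x^{n-m}$,
which is zero.

\section{Truncated Series at Large Orders}
\label{s3}

\subsection{Scale fixing and assumptions}
\label{s3.1}

We set $\chi=3\xi$ and allow it to be complex. Eq.~(\ref{xi}) is relaxed to
\begin{equation}
|z_\mu-N/\chi|\le\zeta_0,\qquad \re\chi>0,
\label{scale}
\end{equation}
with $\zeta_0$ fixed.

Convergence is controlled by the region bounded by the Szeg\H{o} curve
\cite{Szego},
\begin{equation}
S=\{w:\ |w|\le1,\ |we^{1-w}|\le1\}.
\end{equation}
We write $f(w)=w-1-\log w$, so that the second condition reads $\re f\ge0$.
Along each ray from the origin, $\re f$ decreases strictly for $|w|<1$. Hence $S$
is star-shaped. On the unit circle $\re f=-\frac12|w-1|^2$, so $S$ touches the
circle only at $w=1$. It meets the real axis in $[-0.278\ldots,1]$.

\subsection{\boldmath Limit $N\to\infty$}
\label{s3.2}

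{\it Result 1.} Let $g$ be analytic in a star-shaped open set $\Omega$; this holds
if $B$ is. Suppose $\chi S\subset\Omega$, and define
\begin{equation}
X_\chi(\ell)=\int_0^\chi dx\,\hat X(x)\,e^{-x\ell}
\end{equation}
along the straight segment. Then, for all sufficiently large $N$ and all real
$\ell$ with $|\ell|\le N$,
\begin{equation}
\bigl|[X]_N-X_\chi(\ell)\bigr|\le
K\,\frac{1+|\ell|}{N}\,\exp\Bigl(-\ell\re\chi+K\frac{\ell^2}{N}\Bigr).
\label{R1}
\end{equation}
Conversely, let $g$ be meromorphic with only simple poles, all on the positive
axis, the first at $x=d$. If $d/\chi$ lies in the interior of $S$, the last
term of $[X]_N$ grows exponentially with $N$.

\medskip
The limit is finite for every $Q>0$, including $Q<\Lambda$, and it is the same in
all schemes related as in (b). For one-loop running and real $\chi$ it is the
limit found in \cite{VV}. For two-loop running and $X=a$, eq.~(\ref{Hankel})
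gives $\hat X=(x/2e)^{bx}/\Gamma(1+bx)$, and we recover the formula for
$[\alpha_S(q)]_\infty$ in \cite{S05}. For $b\ne0$ the cutoff acts on the variable
conjugate to $\log Q$. In the construction of \cite{ALP1,ALP2} it acts on the
variable conjugate to $1/\alpha_S$.

We first prove eq.~(\ref{R1}) in the $C$ scheme, where no assumption on the
convergence of $\phi$ is needed. We then pass to the $\MS$ scheme.

\subsection{Exact representation of the truncated series}
\label{s3.3}

Put $Z=Z_\mu=N/\chi+\zeta$. By eqs.~(\ref{Z}) and (\ref{scale}), $\zeta$ is
bounded. The truncated series in the $C$ scheme is
\begin{equation}
[X]^C_N=\sum_{m=1}^Nt_m,\qquad t_m=\tilde c_m(L)\,Z^{-m-\nu}.
\end{equation}
Let $\theta=\arg\chi$. In eq.~(\ref{inv}) we substitute
\begin{equation}
e^{xL}=e^{xZ}(2Z)^{-bx}e^{-x\ell},\qquad
\frac{\Gamma(m+\nu+bx)}{Z^{m+\nu+bx}}
=\int_0^{\infty e^{i\theta}}\!dy\,y^{m+\nu+bx-1}e^{-yZ}.
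\end{equation}
The integral converges for small $|x|$ and large $N$. The sum over $m$ is now
geometric:
\begin{equation}
[X]^C_N=\int_0^{\infty e^{i\theta}}\!dy\;\Res_{x=0}\;
y^\nu\Bigl(\frac y2\Bigr)^{bx}g(x)\,e^{-x\ell}\,e^{(x-y)Z}\,
\frac{1-(y/x)^N}{x-y}.
\label{geom}
\end{equation}
For $b=0$ this is the starting point of \cite{VV}. The 1 in the numerator has no
residue at $x=0$ and can be dropped.

Choose $\epsilon>0$ with $(1+\epsilon)\chi S\subset\Omega$, and let $\Gamma_*$ be
the boundary of $\{|w|\le1\}\cap(1+\epsilon)S$. Near $w=1$ it coincides with the
unit circle. Elsewhere it stays outside $S$ and away from the positive axis.
By compactness there is a $\gamma>0$ such that
\begin{equation}
\re f(w)\le-\gamma|w-1|^2,\qquad |w-t|\ge\gamma\bigl(|w-1|+|t-1|\bigr)
\qquad(w\in\Gamma_*,\ t\ge0).
\label{contour}
\end{equation}

We expand the small circle around $x=0$ in eq.~(\ref{geom}) to the contour
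$\chi\Gamma_*$. The pole at $x=y$ is crossed exactly when $y$ lies between 0 and
$\chi$, and it contributes $\hat X(y)e^{-y\ell}$. With $x=\chi w$ and $y=\chi t$
we obtain the identity
\begin{align}
[X]^C_N&=X_\chi(\ell)-R_N,\qquad
R_N=\frac{\chi}{2\pi i}\int_0^\infty\!dt\oint_{\Gamma_*}\!dw\,
\frac{\Phi(w,t)}{w-t}\,e^{N[f(w)-f(t)]},
\label{exact}\\
\Phi(w,t)&=e^{-\chi w\ell}\,\Phi_0(w,t),\qquad
\Phi_0(w,t)=(\chi t)^\nu\Bigl(\frac{\chi t}{2}\Bigr)^{b\chi w}g(\chi w)\,
e^{\chi(w-t)\zeta}.
\end{align}
The singularity at $w=t=1$ is absolutely integrable by eq.~(\ref{contour}).

\subsection{Estimate of the remainder}
\label{s3.4}

First note that $R_N=0$ if $\Phi$ is constant. To see this, take $g=1$ and
$b=\nu=\ell=\zeta=0$, for which $\Phi=1$. Then $\tilde c_m=L^{m-1}$ and $L=Z$, so
$[X]^C_N=N/Z=\chi=X_\chi$. We may therefore replace $\Phi(w,t)$ by
$\Phi(w,t)-\Phi(1,1)$ in $R_N$.

The function $\Phi_0$ is smooth near $(1,1)$. It is bounded by $Ke^{pf(t)}$,
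because $t+|\log t|\le K[1+f(t)]$. Hence
\begin{equation}
|\Phi(w,t)-\Phi(1,1)|\le K(1+|\ell|)\bigl(|w-1|+|t-1|\bigr)\,
e^{pf(t)}\,e^{-\ell\re\chi+|\chi\ell||w-1|}.
\end{equation}
The factor $|w-1|+|t-1|$ cancels the denominator of $R_N$. Next we use
\begin{equation}
|\chi\ell||w-1|\le\frac{\gamma N}{2}|w-1|^2+\frac{|\chi|^2\ell^2}{2\gamma N},
\label{AMGM}
\end{equation}
and define $E=\exp[-\ell\re\chi+|\chi|^2\ell^2/(2\gamma N)]$. Then
\begin{equation}
|R_N|\le K(1+|\ell|)\,E\oint_{\Gamma_*}|dw|\,e^{-\gamma N|w-1|^2/2}
\int_0^\infty dt\,e^{-(N-p)f(t)} .
\end{equation}
Each integral is ${\cal O}(N^{-1/2})$. This proves eq.~(\ref{R1}) in the $C$
scheme.

\subsection{\boldmath Passage to the $\MS$ scheme}
\label{s3.5}

The series $[X]_N$ is obtained from $[X]^C_N$ by expanding
\begin{equation}
Z^{-m-\nu}=a^{m+\nu}\,[1+a\eta(a)]^{-m-\nu}
\end{equation}
and keeping the last factor through $a^{N-m}$. Since $a\eta={\cal O}(a^2)$, this
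factor and its inverse are bounded on $|a|\le N^{-1/2}$, uniformly in $m\le N$.
By Cauchy's inequality its $j$-th coefficient is at most $KN^{j/2}$.
As $|a(\mu)|\le K/N$, the discarded part is at most
$|t_m|\,(K/\sqrt N)^{N-m+1}$. Summing over $m$, we find for large $N$
\begin{equation}
|t_m|\le MA^{N-m}\ \ (1\le m\le N)\quad\Longrightarrow\quad
\bigl|[X]_N-[X]^C_N\bigr|\le\frac{KM}{\sqrt N}.
\label{change}
\end{equation}

We now show that the hypothesis holds with $M=KE/\sqrt N$.

For $m\ge N/2$, evaluate the residue (\ref{inv}) on $\chi\Gamma_*$. At large $N$
no pole of the Gamma function is enclosed. For $m=N$ we have
$\Gamma(N+\nu+bx)=\Gamma(N)N^{\nu+bx}[1+{\cal O}(1/N)]$, and Stirling's formula
bounds the integrand of $t_N$ by
\begin{equation}
KN^{-1/2}\,\bigl|e^{Nf(w)-\chi w\ell}\bigr|\le KE/\sqrt N .
\label{tN}
\end{equation}
The last step uses eqs.~(\ref{contour}) and (\ref{AMGM}). Lowering the index from
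$m+1$ to $m$ multiplies the integrand by $xZ/(m+\nu+bx)$, which is bounded by a
constant $A$.

For $m<N/2$, use the circle $|x|=\epsilon'm/N$ with $\epsilon'$ small.
Since $|L|\le KN$ and $|Z|\ge N/K$, this gives $|t_m|\le NK^m$. Because
$E\ge e^{-|\chi|N}$ and $N-m>N/2$, the required bound follows after enlarging $A$.

Thus $|[X]_N-[X]_N^C|\le KE/N$, and eq.~(\ref{R1}) is proved.

\medskip
For the converse, fix $\ell$ and replace $\Gamma_*$ by a level curve of $\re f$
inside $S$ that encloses $d/\chi$ and no other pole. Then $t_N$ is the integral
over this curve minus the residue at $x=d$. By the Stirling estimate used in
eq.~(\ref{tN}), the residue has modulus of exact order
\begin{equation}
N^{-1/2}\,e^{N\re f(d/\chi)},\qquad \re f(d/\chi)>0,
\end{equation}
while the integral is exponentially smaller. The preceding argument gives
$|t_m|\le K|t_N|A^{N-m}$. Applying eq.~(\ref{change}) at orders $N$ and $N-1$
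with the same $\mu$, we obtain $[X]_N-[X]_{N-1}=t_N[1+{\cal O}(N^{-1/2})]$.
This completes the derivation of Result 1.

\subsection{Ultrasoft logarithms}
\label{s3.6}

In the double expansion of the potential, the $c_n$ are polynomials in
$\lambda=\log a$, and $[X]_N$ retains all terms $a(\mu)^n\log^ka(\mu)$ with
$n\le N$. Form the Borel transform at fixed $\lambda$,
$B(y,\lambda)=\sum_kB_k(y)\lambda^k$. Suppose it is analytic and obeys
$|B|\le Ke^{A|\lambda|}$ for all complex $\lambda$ and all $y$ in a star-shaped
neighborhood of $\chi S$. This allows the degree in $\lambda$ to grow with the order.

Cauchy's inequality gives $k!\,|B_k|\le K\sqrt{k+1}\,A^k$. Therefore
\begin{equation}
B(y,\lambda)=\oint_{|\nu|=A+1}\frac{d\nu}{2\pi i}\,e^{\nu\lambda}B^\#_\nu(y),
\qquad B^\#_\nu(y)=\sum_k\frac{k!\,B_k(y)}{\nu^{k+1}} .
\end{equation}
Since $e^{\nu\lambda}=a^\nu$, this expresses $X$ as an integral over series of the
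form (\ref{X}).

To satisfy the condition on $\nu$, separate the first $n_0>A+1$ orders. They are
polynomials in $\lambda$, so for them the circle can be shrunk to $|\nu|=1/2$.
The rest has exponent $\nu+n_0$ and Borel transform $\partial_y^{n_0}B_\nu^\#$.
It is truncated at order $N-n_0$, a shift which eq.~(\ref{scale}) allows.
All our estimates are uniform on compact subsets of $\re\nu>-1$ and can be
integrated over $\nu$. Hence $[X]_N=X_\chi+{\cal O}(1/N)$ locally uniformly in
$\ell$. Here $\hat X$ is computed from eq.~(\ref{g}) with each $\log a$ replaced
by $\partial/\partial\nu$ at $\nu=0$.

\section{``Coulomb''+Linear Potential to All Orders}
\label{s4}

\subsection{Assumptions and result}
\label{s4.1}

Let $F=r^2\,dV_{\rm QCD}/dr$, let $\hat\alpha$ be the invariant transform of
$\alpha_V$, and define
\begin{equation}
\Omega_d=\mathbb{C}\setminus\bigl((-\infty,-d/2]\cup[d,\infty)\bigr).
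\end{equation}
We make two assumptions.
\begin{itemize}
\item[(P1)]
The Borel transform of $F$, or that of $\alpha_V$, is analytic in $\Omega_3$.
\item[(P2)]
$|\hat\alpha(x)|\le Ke^{\omega|\im x|}$ with some $\omega<\pi$, for
$0\le\re x\le5$ and $|\im x|\ge1$.
\end{itemize}
(P1) is the renormalon structure assumed in \cite{S05}, now allowing singularities
of any type in momentum space at $u\ge3/2$ and $u\le-3/4$.\footnote{
Ref.~\cite{ST} also argues for a singularity at $u=1/2$ of ultrasoft origin,
corresponding to a term of order $\LQ\,\alpha_S(1/r)^2$ in the potential. If the
series under study contains it, it must be subtracted before (P1) can hold.
Result 1 and the general form of Result 3 do not rely on (P1).}
(P2) is used only to control large distances. For a convergent series it holds
when the Landau singularities lie in $|\arg q|<\omega$, as one sees by moving the
contour in eq.~(\ref{Hankel}) to $|\im T|=\omega$.

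Define
\begin{equation}
{\cal I}(\sigma;r)=\frac{2C_F}{\pi r}\int_0^\infty ds\,
\re\Bigl[\hat\alpha(x)\,\Gamma(-x)\,\rho^x e^{i\pi x/2}\Bigr]_{x=\sigma+is}.
\end{equation}

\medskip\noindent
{\it Result 2.} Assume (P1) and (P2), and let $2<\chi<3$. Then, locally uniformly
in $r>0$,
\begin{equation}
V_N(r)=V_C(r)+{\cal B}_N+{\cal C}\,r+{\cal D}(r;\chi)+{\cal O}(1/N),
\label{dec}
\end{equation}
where ${\cal B}_N$ is independent of $r$ and
\begin{equation}
V_C(r)=-\frac{2\pi C_F}{\beta_0r}+{\cal I}(0;r),\qquad
{\cal C}=C_F\Lambda^2\,\hat\alpha(2),\qquad
{\cal D}(r;\chi)=-{\cal I}(\chi;r).
\label{parts}
\end{equation}
The parts $V_C$ and ${\cal C}r$ are independent of $\chi$. The product $rV_C(r)$
is bounded for all $r$. It tends to 0 as $r\to0$ and to $-4\pi C_F/\beta_0$ as
$r\to\infty$. The remainder obeys $|{\cal D}|\le K\Lambda^\chi r^{\chi-1}$ for
all $r$.

\medskip
Inserting the two-loop $\hat\alpha$ reproduces the expression for ${\cal D}$ in
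\cite{S05}. With $q=\Lambda e^T$, the contour integral
$\frac{C_F}{2\pi i}\int dq\,q\,\alpha_V(q)$ for ${\cal C}$ given there is
eq.~(\ref{Hankel}) at $x=2$. Eq.~(\ref{parts}) remains meaningful when
$\alpha_V(q)$ is a divergent series. As in \cite{S05}, the separation of
${\cal C}r$ from $V_C$ is a definition; ${\cal C}r$ is not a power correction to
be added to the Borel sum.

\subsection{Derivation}
\label{s4.2}

As a formal series, $\alpha_V(q)=(qr)^{-\Theta}\alpha_V(1/r)$. For $|\re x|<1$,
\begin{equation}
\int_0^\infty ds\,s^{-1-x}\sin s=\frac{\pi}{2\,\Gamma(1+x)\cos(\pi x/2)} .
\end{equation}
Applying this to eq.~(\ref{V}), and using $F=(\Theta-1)\,rV_{\rm QCD}$ and
property (c), we find
\begin{equation}
\hat F(x)=\frac{C_F\,(1-x)}{\Gamma(1+x)\cos(\pi x/2)}\;\hat\alpha(x).
\label{Fhat}
\end{equation}
The multiplier has neither zeros nor poles in $\Omega_3$. By (P1) and property
(a), the functions $g$ of both $F$ and $\alpha_V$ are therefore analytic there.

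For $0<\chi<3$ we have $\chi S\subset\Omega_3$, so Result 1 applies to
$[F]_N=r^2\,dV_N/dr$. Integrating over $r$ gives
$V_N={\cal B}_N+U_\chi+{\cal O}(1/N)$, where
\begin{equation}
U_\chi(r)=-\frac{C_F}{r}\;{\rm PV}\!\!\int_0^\chi dx\,
\frac{\hat\alpha(x)\,\rho^x}{\Gamma(1+x)\cos(\pi x/2)} .
\label{U}
\end{equation}
The prescription at $x=1$ affects only the constant.

On the real axis the integrand equals $2\im J(x)$, with
\begin{equation}
J(x)=-\frac1\pi\,\hat\alpha(x)\,\Gamma(-x)\,\rho^xe^{i\pi x/2},\qquad
\Res_{x=k}J=\frac{\hat\alpha(k)(-i\rho)^k}{\pi\,k!}.
\end{equation}
Integrate $J$ around the half-strip $0<\re x<\chi$, $\im x>0$. The top side does
not contribute, by (P2) and the fact that $|\Gamma(-x)e^{i\pi x/2}|$ falls like
$e^{-\pi\im x}$ times a power. The poles at positive integers give half residues.
The corner gives a quarter residue, since
$\hat\alpha(x)=2\pi/\beta_0+{\cal O}(x\log x)$. Taking the imaginary part,
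\begin{equation}
U_\chi=-\frac{2\pi C_F}{\beta_0r}+{\cal I}(0;r)
-\frac{2C_F}{r}\sum_{0<k<\chi}\frac{\hat\alpha(k)\rho^k}{k!}\cos\frac{\pi k}{2}
-{\cal I}(\chi;r).
\label{shift}
\end{equation}
For $2<\chi<3$ only $k=2$ contributes to the sum, and eq.~(\ref{parts}) follows.

The bound on ${\cal D}$ holds because $|\rho^x|=\rho^\chi$ on its contour.
For $V_C$, note that $\hat\alpha(is)\Gamma(-is)e^{-\pi s/2}$ differs from
$(2\pi i/\beta_0)e^{-s}/s$ by an integrable function. Hence
\begin{equation}
rV_C(r)=-\frac{2\pi C_F}{\beta_0}\Bigl[1+\frac2\pi\arctan\log\rho\Bigr]
+\varepsilon(\rho),
\end{equation}
where $\varepsilon$ is bounded and, by the Riemann--Lebesgue lemma, vanishes as
$\log\rho\to\pm\infty$. This proves Result 2.

If (P2) is dropped, the two vertical rays can be replaced by paths ending at a
common point in the upper half plane. The decomposition and the value of
${\cal C}$ are unchanged, but the bounds at large $r$ are lost. Ultrasoft
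logarithms, treated as in Sec.~\ref{s3.6}, leave the argument intact: eq.~(\ref{Fhat})
holds for each $\nu$, and they add only ${\cal O}(x^3\log x)$ to $\hat\alpha$
near the origin.

\subsection{Coefficient of the linear potential}
\label{s4.3}

Let $R$ be the radius of convergence of the Borel transform of $\alpha_V$.
If $R>2$, eq.~(\ref{g}) gives
\begin{equation}
{\cal C}=\frac{2\pi C_F}{\beta_0}\,\Lambda^2\sum_{n,j\ge0}
\frac{(n+1)\,a_n}{\beta_0^{\,n}}\;\frac{2^j\,e_j(2)}{\Gamma(n+j+2+2b)} .
\label{Cseries}
\end{equation}
Sums of similar structure give renormalon normalizations \cite{HJSS,ST}.
Eq.~(\ref{Cseries}) applies at any loop order, whereas the analytic formulas of
\cite{S05} stop at NNLL.

As a check, take $n_l=0$ at NNLL and group the terms by $n+j$. A short hand
calculation gives
\begin{equation}
\frac{{\cal C}}{\Lambda^2}=\frac{0.7616}{1.739}\,
(1+0.788+1.049+0.058-0.018+\cdots)\simeq1.26 ,
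\end{equation}
in agreement with the value 1.261 in Table 1 of \cite{S05}.

The N$^k$LL approximation keeps $a_0,\ldots,a_k$ and $\beta_0,\ldots,\beta_k$.
We claim that the resulting values of ${\cal C}/\Lambda^2$ {\it converge if $R>2$,
with error ${\cal O}(\tau^k)$ for every $\tau>2/R$, and diverge if $R<2$.}

Truncating $\phi$ leaves $e_j$ unchanged for $j<k$, and $|e_j(x)|\le K^{j+1}$
uniformly in $k$ for bounded $x$. For any $R'<R$, the $(n,j)$ term of
eq.~(\ref{g}) is then bounded by
\begin{equation}
K\,n^K\Bigl(\frac{|x|}{R'}\Bigr)^{n-1}\,\frac{K^j}{j!}.
\end{equation}
Only terms with $n>k+1$ or $j\ge k$ are affected by the truncation. This proves
convergence, uniformly on compact subsets of $|x|<R$.

The change in $g(2)$ from order $k-1$ to order $k$ is
\begin{equation}
\frac{2^kc_{k+1}}{\Gamma(k+1+2b)}\,[1+{\cal O}(1/k)]+{\cal O}(K^k/k!),
\end{equation}
which is unbounded if $R<2$. This proves divergence.

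Thus a momentum-space renormalon at $u=3/2$ makes the series for $\alpha_V(q)$
diverge at every $q$, yet ${\cal C}$ still converges geometrically, with ratio
$2/3$ if no singularity is closer. The same estimate shows that the N$^k$LL
approximations of $U_\chi$ converge for $\chi<\min(3,R)$. We make no such claim for
$V_C$ and ${\cal D}$ separately.

\section{Complex Renormalization Scale}
\label{s5}

\subsection{Accuracy beyond the first IR renormalon}
\label{s5.1}

For real $\chi$, the set $\chi S$ reaches the first IR renormalon at $\chi=d$.
For complex $\chi$ it is rotated away from the positive axis. Since $S$ has a
corner at $w=1$, the tip $x=\chi$ can then advance beyond $\re x=d$ while the
renormalon stays outside. The error is governed by $\re\chi$, so the accuracy
improves.

Let $\nu=0$ and let the $c_n$ be real. Suppose $B$ is analytic in $\Omega_d$ and
grows at most exponentially in closed subsectors of $0<\arg y<\pi/2$. For large
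$Q$, the lateral and principal-value Borel sums are
\begin{equation}
X_+=\int_0^{\infty e^{i\theta}}dy\,B(y)\,e^{-yz_Q}\quad(0<\theta<\pi/2),\qquad
X_{\rm PV}=\re X_+ .
\end{equation}
We define
\begin{equation}
\chi_*=\frac{ed}{2}\Bigl(1+i\sqrt{4/e-1}\Bigr)\simeq(1.359+0.933\,i)\,d .
\end{equation}

\medskip\noindent
{\it Result 3.} Let $0<\kappa<ed/2$, and fix the scale by eq.~(\ref{scale}) with
$\chi=\tau\chi_*$, where $2\kappa/(ed)<\tau<1$. There is a constant $K$ such that
\begin{equation}
\bigl|[X]_N-X_+\bigr|\le K\Bigl(\frac{\Lambda}{Q}\Bigr)^{\kappa}
\qquad\mbox{whenever}\quad \ell\ge K,\quad N\ge K\ell .
\label{R3}
\end{equation}
In particular, $\re[X]_N$ approximates $X_{\rm PV}$ to this accuracy.
No choice of $\chi$ gives an exponent larger than $ed/2$ for the series covered
by the converse part of Result 1.

\medskip
The renormalon ambiguity has not disappeared. It is reproduced by $\im[X]_N$, with
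the same accuracy, and changes sign under $\chi\to\bar\chi$. Neither the
normalization nor the type of the singularity enters the prescription.

\subsection{Derivation}
\label{s5.2}

The point $w_*=d/\chi_*$ has $\re w_*=1/2$ and $|w_*|=e^{-1/2}$. Hence
$|w_*e^{1-w_*}|=1$, and $w_*$ lies on the boundary of $S$. For $x\ge d$ the point
$x/\chi$ lies further out on the same ray, so it is outside $S$.

On the opposite ray, $w=-w_*/2$ gives
\begin{equation}
|we^{1-w}|=\tfrac12\,e^{3/4}>1 .
\end{equation}
So $x/\chi$ is also outside $S$ for $x\le-d/2$. Thus $\chi S\subset\Omega_d$, and
Result 1 applies with $\re\chi=\tau ed/2>\kappa$. If $N/\ell$ exceeds a
sufficiently large constant, the right-hand side of eq.~(\ref{R1}) is at most
$Ke^{-\kappa\ell}$.

In App.~\ref{appB} we show that
\begin{equation}
X_\chi(\ell)=\int_0^\chi dy\,B(y)\,e^{-yz_Q}+{\cal O}(e^{-\ell\re\chi})
\qquad(\ell\to\infty).
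\label{equiv}
\end{equation}
Extending the integral to infinity changes it by ${\cal O}(e^{-z_Q\re\chi})$, and
$z_Q\ge\ell$ for large $\ell$. This proves eq.~(\ref{R3}).

We turn to optimality. By Result 1, convergence requires that $w=d/\chi$ not lie
in the interior of $S$. If $|w|\ge1$, then $\re\chi\le d$. Otherwise
$|w|\ge e^{s-1}$ with $s=\re w$, and
\begin{equation}
\re\chi=\frac{d\,s}{|w|^2}\le d\,s\,e^{2-2s}\le\frac{ed}{2}.
\end{equation}
The limit $X_\chi$ does differ from $X_+$ at order $e^{-\chi\ell}$, up to a power
of $\ell$. For non-real $\chi$ this follows by applying eq.~(\ref{equiv}) at a
point further out on the same ray; the endpoint contribution is
$-\hat X(\chi)e^{-\chi\ell}/\ell$ when $\hat X(\chi)\neq0$.

\subsection{Application to the potential}
\label{s5.3}

Take $X=F$ and $d=3$, so that $\xi_*=\chi_*/3\simeq1.359+0.933\,i$. Integrating
eq.~(\ref{R3}) over $r$, we obtain
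\begin{equation}
\re\bigl[V_N(r)-V_N(r')\bigr]=V_{\rm PV}(r)-V_{\rm PV}(r')
+{\cal O}(\Lambda^\kappa r^{\kappa-1}),\qquad 1<\kappa<\frac{3e}{2},
\end{equation}
for $r'<r\ll\Lambda^{-1}$ and $N\ge K\log(1/\Lambda r')$. Since $3e/2>4$, the error
can be made parametrically smaller than the ${\cal O}(\LQ^4r^3)$ term of the OPE.
This holds whether or not $\alpha_V(q)$ has a renormalon at $u=3/2$.

The limit is explicit when $\hat\alpha$ is regular on the positive axis and obeys
(P2), as in the large-$\beta_0$ and RG estimates of \cite{S05}.
Let $\chi'=\re\chi\in(4,3e/2)$. Deform the segment $[0,\chi]$ into a path just
above $[0,\chi']$ followed by a vertical piece. The real part of the first gives
$U_{\chi'}$, and the second is ${\cal O}(\rho^{\chi'}/r)$. Eq.~(\ref{shift}) now
includes $k=4$, so up to a constant
\begin{equation}
\lim_{N\to\infty}\re V_N(r)=V_C(r)+{\cal C}\,r
-\frac{C_F}{12}\,\hat\alpha(4)\,\Lambda^4r^3
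+{\cal O}(\Lambda^{\chi'}r^{\chi'-1}).
\label{r3}
\end{equation}
There is no $r^2$ term, and the $r^3$ term is independent of $\xi$. For real
scales, the same series diverges once $\xi>1$, and the $r^3$ term is hidden below
${\cal D}$.

Result 3 is not specific to the potential. For the Adler function, $d=4$ and the
first ultraviolet renormalon is at $y=-2=-d/2$. The exponent 4 obtained in
\cite{VV} is thus raised to any number below $2e=5.43\ldots$.

Let us compare with other methods. Hyperasymptotic expansions \cite{ALP1,ALP2}
pass the first renormalon by adding a terminant, which requires its normalization
and RG structure. The methods of \cite{Takaura,HST} subtract renormalons using
information on their form. Conformal mappings of the Borel plane \cite{CF} and
order-dependent mappings \cite{SZJ} reorganize the series and can be more accurate
than eq.~(\ref{R3}). Our statement concerns the unmodified $\MS$ series, in which
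only $\mu$ is chosen. The constant $K$ has not been optimized, and we make no
claim about the size of the gain at the orders presently known.

\section{Summary and Conclusions}
\label{s6}

We have analyzed the static QCD potential when the order of truncation and
$\log\mu$ go to infinity together. Under the stated assumptions on the Borel
plane, the findings are as follows.

\medskip\noindent
(I) For a general beta function, the truncated series converges to the
RG-invariant Borel integral cut off at $\chi=3\xi$, provided the region $\chi S$
is free of singularities. The remainder has the exact form (\ref{exact}) in the
$C$ scheme and obeys the bound (\ref{R1}) in both schemes. The convergence
persists in the presence of ultrasoft logarithms.

\medskip\noindent
(II) The ``Coulomb''+linear form of \cite{S05} is a property of the full series.
The linear coefficient is ${\cal C}=C_F\Lambda^2\hat\alpha(2)$. Its N$^k$LL
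approximations converge geometrically if all Borel singularities in momentum
space lie at $|u|>1$, and they diverge if one lies at $|u|<1$.

\medskip\noindent
(III) With a complex scale, the truncated series determines the principal-value
potential up to a constant and ${\cal O}(\LQ^\kappa r^{\kappa-1})$, for every
$\kappa<3e/2$. An order proportional to $\log(1/\Lambda r)$ suffices.

\medskip
The ${\cal O}(\LQ^3r^2)$ limit on the accuracy of the truncated potential is
therefore a consequence of keeping $\mu$ real. Whether complex scales are useful
at low orders is a numerical question that we leave open.

\appendix
\section*{Appendices}

\section{\boldmath Analytic Continuation of $g(x)$}
\label{appA}

Define
\begin{equation}
G_s(x)=\sum_{n\ge1}\frac{(n+\nu)\,c_n\,x^{n-1}}{\Gamma(n+s)},
\qquad\mbox{so that}\qquad
g(x)=\sum_{j\ge0}e_j(x)\,x^j\,G_{j+1+\nu+bx}(x).
\end{equation}
The function $G_0=(1+\nu+x\partial_x)B$ is analytic in $\Omega$. Termwise
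evaluation near the origin shows that
\begin{equation}
G_s(x)=\frac1{\Gamma(s)}\int_0^1dt\,(1-t)^{s-1}G_0(tx)\quad(\re s>0),\qquad
G_{s-1}=(s+x\partial_x)G_s .
\end{equation}
Because $\Omega$ is star-shaped, these formulas continue $G_s(x)$ analytically to
all $x\in\Omega$ and all complex $s$.

On a compact subset of $\Omega$, the integral gives $|G_s|\le K/|\Gamma(s)|$ for
$\re s\ge1$. Also $|e_j(x)|\le K^{j+1}$, since $h$ is analytic at the origin.
The sum over $j$ therefore converges locally uniformly, which proves property (a).

\section{Equivalence of the Two Borel Integrals}
\label{appB}

We prove eq.~(\ref{equiv}); compare \cite{Grunberg}. It is trivial for one-loop
running, so let $b>0$ and $\nu=0$. All points $x,y$ below lie on the ray of angle
$\theta=\arg\chi$. Rotate $H$ so that its ends run in the direction
$-e^{-i\theta}$. For $|x|>|y|$ define
\begin{equation}
k(x,y)=\frac1{2\pi i}\int_Hdz\,T'(z)\,e^{xT(z)-yz}
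=\frac yx\,2^{-bx}\sum_{j\ge0}e_j(x)\,\frac{(x-y)^{j+bx-1}}{\Gamma(j+bx)} .
\label{k}
\end{equation}
The second form follows by an integration by parts. Termwise integration
reproduces eq.~(\ref{g}), so
\begin{equation}
\hat X(x)=\int_0^xdy\,B(y)\,k(x,y)
\label{Bk}
\end{equation}
for small $x$. By analytic continuation this holds on the whole segment $[0,\chi]$.

For large $\ell$ we have $\re\{e^{i\theta}[\ell-T(z)]\}\ge\gamma(1+|z|)$ on $H$.
Integrating the first form of eq.~(\ref{k}) over $x$ gives
\begin{equation}
\int_y^{\infty e^{i\theta}}dx\,k(x,y)\,e^{-x\ell}
=\frac1{2\pi i}\int_Hdz\,\frac{T'(z)\,e^{y[T(z)-z-\ell]}}{\ell-T(z)}=e^{-yz_Q}.
\label{Kendall}
\end{equation}
Here $|e^{y(T-z)}|={\cal O}(|z|^{-b\re y})$. This justifies exchanging the
integrals and closing $H$ to the right. By Rouch\'e's theorem, comparing
$T(z)-\ell$ with $z-\ell$, the only pole enclosed is $z=z_Q$.

Now let $|y|\le|\chi|$. We have $e_j(x)={\cal O}(x)$ for $j\ge1$, and
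$1/\Gamma(bx)={\cal O}(x)$. The series and the integral in eq.~(\ref{k}) give,
respectively,
\begin{equation}
|k|\le K|y|\,|x-y|^{b\re x-1}\quad(|x|\le|\chi|+1),\qquad
|k|\le Ke^{K|x|}\quad(|x|\ge|\chi|+1).
\end{equation}
Multiply eq.~(\ref{Kendall}) by $B(y)$ and integrate over $[0,\chi]$. By these
bounds the double integral converges absolutely. Exchanging the order and using
eq.~(\ref{Bk}), we obtain
\begin{equation}
\int_0^\chi dy\,B(y)\,e^{-yz_Q}=X_\chi(\ell)
+\int_\chi^{\infty e^{i\theta}}dx\,e^{-x\ell}\int_0^\chi dy\,B(y)\,k(x,y).
\end{equation}
The inner integral in the last term is at most $Ke^{K|x|}$. That term is therefore
${\cal O}(e^{-\ell\re\chi})$, which is eq.~(\ref{equiv}).

\end{document}
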